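# The Exact Capacity of Noncoherent OFDM Channels with Sparse Scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the noncoherent capacity, at every signal-to-noise ratio (SNR), of an orthogonal frequency division multiplexing (OFDM) link over a wide sense stationary channel with uncorrelated scattering (WSSUS). The channel has $L$ paths at sparse random points of the delay–Doppler plane, the user holds $N$ randomly allocated time–frequency slots, and $L/N\to\Delta$. The spread $\Delta$, the bounded power profile and the symmetric fading law are arbitrary. Under a peak, quadratic or average power constraint the capacity has a single-letter formula, in which the scattering enters through one function, termed the *learning cost*. The main step is a converse: although the transmitter knows the path positions and the allocation, no input does better than independent symbols with time sharing between power levels.

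For Rayleigh fading with a per-slot amplitude constraint we obtain the capacity in closed form on an interval of SNRs that ends at a sharp threshold. For small spread we find the exact first-order loss relative to the coherent capacity.

## I. Introduction

A wireless receiver has to learn the channel from the signal that carries the data. The largest reliable rate when both ends know the fading statistics, but not the realization, is the noncoherent capacity. If the fading is memoryless or constant over a block, the single-antenna capacity reduces to an optimization over the law of one scalar [2], [3]. If many resolvable paths make the fading vary within the block, the optimization runs over joint laws of all the symbols. To our knowledge it has been solved only in the limits of low and high SNR.

Our starting point is the work of Bergel and Benedetto [1]. They bounded the capacity of the OFDM-WSSUS channel under peak and quadratic power constraints in terms of an SNR-dependent effective coherence time. Their bounds can be close when this time is long, but a gap remains at fixed SNR and fixed coherence time. We keep their input–output relation and power constraints, and show that for sparse scattering and distributed slot allocation the large-system capacity can be found exactly.

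At low SNR, Médard and Gallager [4] showed that a fourth moment constraint drives the wideband rate to zero. Sethuraman et al. [5] found the low SNR asymptote under a peak constraint, and Durisi et al. [6] gave bounds that are explicit in the scattering function. Wideband channels with few paths were studied by Telatar and Tse [7] and by Hariharan and Sayeed [8].

At high SNR, Lapidoth and Moser [9] and Lapidoth [10] characterized the growth of capacity for stationary fading. Liang and Veeravalli [11] and Koliander et al. [12] studied the pre-log of correlated block fading. For sparse channels, pre-logs were found by Kannu and Schniter [13] and, in the spatial domain, by Xiong et al. [14].

At intermediate SNR, large-system methods have given achievable rates. Takeuchi et al. [15] used the nonrigorous replica method for noncoherent multiantenna channels. The theorems of Barbier et al. [16] and Maillard et al. [17] on generalized linear estimation concern the entropies that arise for independent inputs and an unstructured random mixing matrix. They do not bound the capacity from above, since a code may be adapted to the matrix, and they do not cover the Fourier matrix of a WSSUS channel. We overcome both obstacles.

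Sections II and III give the notation and the model. Section IV states the results and Section V discusses them. The proof of the capacity formula has three steps. Step $n$ has an information-theoretic part, Lemma $n$.a in Section VI, and a part that concerns the channel distribution, Lemma $n$.b in Section VII. Section VIII concludes, and the appendices prove the two explicit formulas.

## II. Notation

Logarithms are natural. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, $\dagger$ for the conjugate transpose, and $W_2$ for the quadratic Wasserstein distance. The $\mathcal{CN}(0,1)$ density is $\varphi$. The *type* of a vector is the empirical law of its entries, and types are compared in total variation. Constants $C$ do not depend on $N$. The constants in $O(\varepsilon)$ depend on neither $N$ nor $\varepsilon$.

Besides the Efron–Stein inequality [18], we use the following facts.

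- For a real standard Gaussian vector, $\operatorname{Var}f\le E|\nabla f|^2$ (Poincaré) and $\operatorname{Ent}f\le\frac12E[|\nabla f|^2/f]$ (log-Sobolev). For $\rho\ge1$, the $\rho$-neighborhood of a set of probability at least $1/3$ has probability at least $1-e^{-(\rho-1)^2/2}$ (isoperimetry) [18].
- The derivative in $\lambda$ of $I(S;\sqrt\lambda S+W)$, with $W$ standard complex Gaussian, is the minimum mean square error (MMSE) of $S$ [19].
- For a complex $z$ of finite variance and an independent $w\sim\mathcal{CN}(0,1)$, the function $t\mapsto\exp h(z+\sqrt t\,w)$ is concave (Costa [20]).

## III. System model

### A. Channel model

A frame has $M_1$ OFDM symbols of $M_2$ subcarriers. Its $M=M_1M_2$ slots form the group $\mathbb G=\mathbb Z_{M_1}\times\mathbb Z_{M_2}$. A path with Doppler shift and delay $\omega=(\nu,\tau)\in\mathbb G$ has phase $\chi(u,\omega)=e^{2\pi i(\nu t/M_1-\tau f/M_2)}$ in slot $u=(t,f)$. The transfer function is

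$$H(u)=\frac1{\sqrt L}\sum_{l=1}^L\chi(u,\omega_l)\,g_l,\qquad g_l=\sigma_ls_l .\tag{1}$$

The user transmits in slots $u_1,\dots,u_N$ and receives

$$Y=\operatorname{diag}(X)\,A\,g+W,\qquad A_{kl}=\chi(u_k,\omega_l)/\sqrt L,\qquad W\sim\mathcal{CN}(0,I).\tag{2}$$

We let $N\to\infty$ under the following assumptions.

**Assumption I.** $L/N\to\Delta\in(0,\infty)$.

**Assumption II.** The $s_l$ are i.i.d. copies of a complex variable $s$ that has the same law as $-s$, with $E|s|^2=1$. They are drawn afresh in each frame and are known at neither end. There is no feedback.

**Assumption III.** The $\sigma_l\ge0$ are deterministic and uniformly bounded, $\sum_l\sigma_l^2=L$, and their type converges weakly to a law $\mu$.

**Assumption IV.** The $\omega_l$ are drawn uniformly without replacement from a region $\Omega\subset\mathbb G$ with $|\Omega|/L\to\infty$. Independently, the $u_k$ are drawn uniformly without replacement from $\mathbb G$. Both are drawn once and revealed to both ends.

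The channel (1) is WSSUS, with a scattering function of mass $\sigma_l^2/L$ at $\omega_l$. Rayleigh fading is the case $s\sim\mathcal{CN}(0,1)$. A law with an atom at zero describes paths whose presence is itself unknown. The spread $\Delta$ counts unknown gains per allocated slot and need not be small. Assumption IV is the essential restriction: the scattering is sparse, and the user holds a small, scattered share of the grid.

### B. Power constraints

Let $\mathbf p=|X|^2/N$. As in [1], the *peak* and *quadratic* constraints are, respectively,

$$\mathbf p\le p\ \text{ a.s.},\qquad\text{and}\qquad E\mathbf p\le p,\quad E\mathbf p^2\le\alpha p^2 .\tag{3}$$

Here $p>0$ is the SNR and $\alpha\in[1,\infty]$. The value $\alpha=\infty$ gives the average power constraint. We also allow an amplitude constraint $|x_k|\le B$, where $B\in(0,\infty]$.

Given $A$, the channel is memoryless across frames, and its capacity per slot is $N^{-1}\sup I(X;Y)$. The input law may depend on $A$ in any way. We denote the two capacities by $\mathcal C_N^{\rm pk}$ and $\mathcal C_N^{\rm qd}$.

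## IV. Main results

**Definition 1.** The *learning cost* of an estimation error $v\in[0,1]$ is

$$\Psi(v)=\sup_{\gamma\ge0}\{V(\gamma)-\gamma v\},\qquad V(\gamma)=\Delta\int I\big(s;\sqrt{\gamma/\Delta}\,\sigma s+w\big)\,d\mu(\sigma),\tag{4}$$

where $w\sim\mathcal{CN}(0,1)$. For Rayleigh paths of equal power, $\Psi(v)=\Delta(v-1-\log v)$.

Consider the scalar channel whose receiver knows an estimate $\hat h$ of the fading:

$$y=(\hat h+\tilde h)x+w,\qquad \hat h\sim\mathcal{CN}(0,1-v),\quad\tilde h\sim\mathcal{CN}(0,v),\quad x\sim P,\tag{5}$$

with all variables independent. Put

$$F_P(v)=h(y\mid\hat h),\qquad K_P(v)=h(y\mid x,\hat h)=E\log\big(\pi e(1+v|x|^2)\big).$$

For a function $F$ on $[0,1]$, let $\Phi[F]=\min_v\{\Psi(v)+F(v)\}$. Define

$$R(P)=\Phi[F_P]-\Phi[K_P],\qquad \mathcal C(p)=\sup\{R(P):\ E|x|^2\le p,\ |x|\le B\}.\tag{6}$$

**Theorem 1.** *Under Assumptions I–IV, for every $p>0$,*

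$$\mathcal C_N^{\rm pk}\to\mathcal C(p),\qquad \mathcal C_N^{\rm qd}\to\sup\{E\,\mathcal C(\mathbf p):\ \mathbf p\ge0,\ E\mathbf p\le p,\ E\mathbf p^2\le\alpha p^2\}$$

*in probability over the path positions and the allocation.*

*Proof of Theorem 1:* see Lemmas 1.a–3.a, Lemmas 1.b–3.b and Subsection VI-E.

The first term of $R(P)$ accounts for blind learning of the channel, and the second for learning with known data. The supremum in (6) can sometimes be evaluated. Let

$$\Lambda(p)=\min_{0<v\le1}\{\Delta(v-1-\log v)+\log(1+pv)\}.\tag{7}$$

The minimizer is the positive root of $\Delta(1-v)(1+pv)=pv$.

**Theorem 2.** *Consider Rayleigh paths of equal power, with $B=\sqrt p$ and $\Delta(2+p)\le1$. Then*

$$\mathcal C(p)\le\log(1+p)-\Lambda(p),$$

*with equality if and only if $p/(1+p)\le\sqrt\Delta$. In that case constant amplitude with i.i.d. uniform phases is optimal.*

*Proof of Theorem 2:* see Appendix A.

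The last result gives the price of not knowing a strongly underspread channel.

**Theorem 3.** *Consider Rayleigh paths, with $\mu(\{0\})=0$ and $B=\infty$. Let $z\sim\mathcal{CN}(0,1)$. For fixed $p$, as $\Delta\to0$,*

$$\mathcal C(p)=E\log(1+p|z|^2)+\Delta\log E\!\left[\frac{p|z|^2}{(1+p|z|^2)^2}\right]+o(\Delta).\tag{8}$$

*Proof of Theorem 3:* see Appendix B.

## V. Discussion

### A. Properties of the formula

Let $E|x|^2\le p$, and let $F$ stand for either $F_P$ or $K_P$.

1. $F$ is continuous, nondecreasing and concave, and $F_P(v)-F_P(0)\le K_P(v)-K_P(0)\le pv$.
2. With $F^*(\gamma)=\max_v\{F(v)-\gamma v\}$,
$$\Phi[F]=\min_{\gamma\ge0}\{V(\gamma)+F^*(\gamma)\},\tag{9}$$
and the minimum is attained in $[0,p]$.
3. $R$ is uniformly $W_2$-continuous in $P$. The function $\mathcal C$ is nondecreasing and continuous in $p$, and $W_2$-continuous in the law of $s$.
4. Multiplying $x$ by an independent uniform phase does not decrease $R$.

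In Property 1, continuity follows from Result 1 below and monotonicity from data processing. The inequalities state that $I(\tilde h;y\mid\hat h)\le I(\tilde h;y\mid\hat h,x)\le pv$. Concavity of $K_P$ is clear.

For concavity of $F_P$, put $H=\hat h+\tilde h$ and $t=v/(1-v)$. Jointly with $H$, the variable $\hat h/(1-v)$ is distributed as $H+\sqrt t\,z$, with $z$ an independent standard complex Gaussian. Hence

$$F_P(v)=h(y)-I(y;\hat h)=\text{const}+\log(1-v)+h(H+\sqrt t\,z\mid y).$$

By Costa's theorem, $(1-v)\exp h(H+\sqrt t\,z\mid y=y_0)$ is the perspective of a concave function. It is therefore concave in $v$, and so is its logarithm. Averaging over $y_0$ proves the claim.

For Property 2, $V$ is concave with slopes in $[0,1]$, so $V(\gamma)=\min_v\{\Psi(v)+\gamma v\}$. Likewise $F(v)=\min_{\gamma\ge0}\{F^*(\gamma)+\gamma v\}$, with a minimizer in $[0,p]$. Both sides of (9) thus equal $\min_{v,\gamma}\{\Psi(v)+\gamma v+F^*(\gamma)\}$.

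Property 3 follows from Result 1, scaling of $x$, and (9). Property 4 holds because a rotation of $x$ changes neither $F_P$ nor $K_P$, while entropy is concave.

For Rayleigh fading, $V(\gamma)=\Delta\int\log(1+\gamma\sigma^2/\Delta)\,d\mu$. The analogous integral of a Doppler spectrum determines the noisy prediction error, and hence the effective coherence time of [1]. Formula (9) evaluates $V$ at two effective SNRs, one for blind learning and one for data-aided learning.

### B. Numerical example

Take four slots per path and an SNR of 0 dB, so that $\Delta=1/4$ and $p=1$. Theorem 2 applies with $v=\sqrt5-2$, and the capacity under the constraint $|x_k|\le1$ is

$$\tfrac14\Big(3-\sqrt5+\log\tfrac{1+\sqrt5}2\Big)\approx0.311\ \text{nats per slot}.$$

### C. Comparison to known results

*1) Capacity bounds.* Upper bounds such as those of [1], [5], [6] ignore the dependence between outputs, which here means taking $v=1$ in $\Phi[F_P]$. Theorem 2 identifies when the resulting bound is exact. Its penalty $\Lambda$ is the Verdú–Shamai function [21].

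The usual lower bound $I(X;Y\mid g)-I(g;Y\mid X)$ replaces $\Phi[F_P]$ by $F_P(0)$. It loses about $\Delta\log(1/\Delta)$ relative to the coherent capacity. By Theorem 3 the true loss is linear in $\Delta$, and to first order it does not depend on the power profile.

*2) Independent inputs.* Lemma 1.a is a variant of the formula in [16], [17], and we claim no novelty for it. We include a proof because our hypotheses differ. The proof follows the Hamilton–Jacobi viewpoint of Mourrat [23]. The threshold in Theorem 2 is the weak recovery threshold of phase retrieval, and Appendix A uses the second moment method of Mondelli and Montanari [22].

*3) The converse.* We use the duality bound of [9], which must hold for exponentially many inputs at once. Spin glass free energies have a superexponentially small tail on one side [24], and Subag [25] used orthogonal replicas to improve concentration. These ideas motivate Lemma 2.a. The orthogonality that we need is proved in Lemma 2.b. Row replacement under a uniform central limit theorem is a known route to universality [26], and Lemma 3.b supplies such a theorem for (1).

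## VI. Channel capacity and bounds

### A. Preliminaries

The following is a form of the Wasserstein continuity of entropy [27].

**Result 1.** *Let $S,S'\in\mathbb C^n$ have finite second moments and be independent of $W\sim\mathcal{CN}(0,I)$. If $d^2=E|S-S'|^2$, then $|h(S+W)-h(S'+W)|\le2d\sqrt n+d^2$.*

*Proof.* Let $q$ be the density of $S+W$, and let $\langle\cdot\rangle$ average over a sample $S''$ from the law of $S$ given $S+W=y$. With $\xi=y-S''$ and $\zeta=y'-y$, Jensen's inequality gives

$$-\log q(y')\le-\log q(y)+\big\langle|\xi+\zeta|^2-|\xi|^2\big\rangle.\tag{10}$$

Take $y=S+W$ and $y'=S'+W$. Then $E\langle|\xi|^2\rangle=n$ and $h(S'+W)\le-E\log q(y')$. Apply Cauchy–Schwarz, and exchange $S$ and $S'$. ∎

In Subsections B–D and in Section VII we assume the *regular case*: the input alphabet $\mathcal X$ is finite, and $s$ is a bounded, odd, Lipschitz function of a real standard Gaussian variable. We fix a law $P$ on $\mathcal X$. Unless stated otherwise, $X$ is i.i.d. with law $P$.

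In the *Fourier model* the slots are drawn with replacement. In the auxiliary *Gaussian model*, $A$ has i.i.d. $\mathcal{CN}(0,1/L)$ entries. By Result 1, applied along short segments, the output entropies given $A=a$ are $C\sqrt N$-Lipschitz in $a$ for the Frobenius norm.

The observation $o_k$ in slot $k$ is either $y_k$ (blind) or $(x_k,y_k)$ (data-aided). We add a side observation $U_\lambda=\sqrt\lambda\,g+W'$, with $W'$ independent standard complex Gaussian noise, and put

$$f_n(\lambda)=I(g;o_1,\dots,o_n,U_\lambda\mid A),\qquad\mathcal E_n=f_n'.$$

The MMSE $\mathcal E_n(\lambda)$ is nonincreasing in $\lambda$ and lies in $[0,L]$. Let

$$\delta=N^{-1/4},\qquad\kappa_n(\lambda)=[\mathcal E_n(\lambda)-\mathcal E_n(\lambda+\delta)]/N.$$

Then

$$\int_0^\infty\kappa_n(\lambda)\,d\lambda\le\delta L/N\to0.\tag{11}$$

### B. Independent inputs

**Lemma 1.a.** *In the Gaussian model, $h(Y\mid A)/N\to\Phi[F_P]$ and $h(Y\mid X,A)/N\to\Phi[K_P]$.*

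*Proof.* Let $J=F-F(0)$, where $F=F_P$ in the blind case and $F=K_P$ in the data-aided case. Since $(Ag)_k$ tends in law to $\mathcal{CN}(0,1)$, the entropy in question is $f_N(0)+NF(0)+o(N)$. We must show that $f_N(0)/N\to\Phi[J]$.

We have $0\le f_{n+1}-f_n\le C$. Lemma 1.b states that, for bounded $\lambda$,

$$f_{n+1}(\lambda)-f_n(\lambda)=J(\mathcal E_n(\lambda)/L)+o(1)\quad\text{whenever }\kappa_n(\lambda)\to0.\tag{12}$$

*Upper bound.* Fix $\gamma\ge0$. Draw $\lambda$ uniformly from $[0,\varepsilon]$ and put $\lambda_n=\lambda+(N-n)\gamma/L$. By (11) and (12), with $v=\mathcal E_n(\lambda_{n+1})/L$,

$$f_{n+1}(\lambda_{n+1})-f_n(\lambda_n)=J(v)-\gamma v+o(1)\le J^*(\gamma)+o(1).$$

The error tends to zero in mean over $\lambda$, uniformly in $n$. Summing gives $f_N(0)\le f_0(\varepsilon+N\gamma/L)+NJ^*(\gamma)+o(N)$. Now $f_0(N\gamma/L)/N\to V(\gamma)$ locally uniformly. Let $\varepsilon\to0$ and use (9).

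*Lower bound.* Add $\varepsilon(3v-v^2)$ to a Bernstein polynomial of $J$ of high degree. This gives a smooth $\tilde J$ with $|\tilde J-J|\le3\varepsilon$, $\tilde J'\ge\varepsilon$ and $\tilde J''\le-2\varepsilon$. For $n\le n_1=\lfloor(1-\varepsilon)N\rfloor$ define

$$\Theta_n(\lambda)=\max_{0\le v\le1}\{(N-n)\tilde J(v)-L\lambda v\},\qquad G_n=f_n+\Theta_n.$$

The maximizer $v_n(\lambda)$ is unique and $C$-Lipschitz. Moreover, $\Theta_n'=-Lv_n$ and $\Theta_n-\Theta_{n+1}\le\tilde J(v_n)$.

There are constants $0<\lambda_-<\lambda_+$ such that $v_n=1$ below $\lambda_-$ and $v_n=0$ above $\lambda_+$. Since $G_n'=\mathcal E_n-Lv_n$, each $G_n$ has a global minimizer in $[\lambda_-,\lambda_+]$.

Let $\lambda$ be such a minimizer of $G_{n+1}$, where $n<n_1$. As $|G_n-G_{n+1}|\le C$, it minimizes $G_n$ up to an additive constant. The concave function

$$k(t)=f_n(\lambda+t)-f_n(\lambda)-Lv_n(\lambda)t$$

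therefore satisfies $k(t)\ge-CNt^2-C\ge-C\sqrt N$ for $|t|\le2\delta$. Since $k(t)+k(-t)\le0$, we also have $|k|\le C\sqrt N$ there. Concavity gives $|k'|\le CN^{3/4}$ on $[-\delta,\delta]$.

Thus $\kappa_n(\lambda)\to0$ and $\mathcal E_n(\lambda)/L=v_n(\lambda)+o(1)$. By (12), uniformly in $n$,

$$\min G_n\le G_n(\lambda)\le\min G_{n+1}-J(v_n(\lambda))+\tilde J(v_n(\lambda))+o(1)\le\min G_{n+1}+3\varepsilon+o(1).$$

Sum over $n<n_1$. At one end, (9) gives $\min G_0\ge N(\Phi[J]-3\varepsilon-o(1))$. At the other, $\min G_{n_1}\le G_{n_1}(0)\le f_N(0)+O(\varepsilon)N$. Let $\varepsilon\to0$. ∎

### C. A dual bound with superexponential reliability

Let $Z=(Y,U_\lambda)$, and let $q_a$ be its density for i.i.d. inputs and $A=a$. For a deterministic $x\in\mathcal X^N$, put

$$D(x,a)=-E[\log q_a(Z)\mid X=x,A=a]-L\log\pi e,\qquad h(x,a)=h(Y\mid X=x,A=a).$$

**Lemma 2.a.** *Fix $\varepsilon,\Gamma>0$. For all large $N$ there are $\lambda\in[0,\varepsilon]$ and $x^\circ\in\mathcal X^N$, of type within $\varepsilon$ of $P$, such that in the Gaussian model*

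$$D(x^\circ,A)\le N(\Phi[F_P]+O(\varepsilon)),\qquad h(x^\circ,A)\ge N(\Phi[K_P]-O(\varepsilon))\tag{13}$$

*with probability at least $1-e^{-\Gamma N}$. The $O(\varepsilon)$ terms do not depend on $\Gamma$.*

*Proof.* The entries of $A$ have variance $1/L$. By isoperimetry there is a constant $r=r(\Gamma)$ such that every set of matrices of probability at least $1/2$ has a Frobenius $r$-neighborhood of probability at least $1-e^{-\Gamma N}$.

Let $(g',X')$ be a posterior sample of $(g,X)$ given $(A,Z)$. Put

$$\xi=Y-\operatorname{diag}(X')Ag',\qquad Q(x,a)=E[g'g'^\dagger\mid X=x,A=a].$$

Given $\eta>0$, Lemma 2.b provides $\lambda\in[0,\varepsilon]$ with $E\|Q(X,A)\|\le\eta N$. We also have $E|\xi|^2=N$ and

$$E\,D(X,A)=h(Y\mid A)+I(g;U_\lambda\mid Y,A)\le h(Y\mid A)+\varepsilon L.$$

Both $D(X,A)$ and $h(X,A)$, as functions of the random pair $(X,A)$, have variance $O(N)$ by Result 2 in Section VII.

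Call $(x,a)$ *good* if the following hold:

- the type of $x$ is within $\varepsilon$ of $P$;
- the bounds (13) hold at $(x,a)$;
- $\|Q(x,a)\|\le10\eta N$ and $E[|\xi|^2\mid x,a]\le10N$.

By Lemma 1.a and the Chebyshev and Markov inequalities, $(X,A)$ is good with probability at least $1/2$. Hence there is an $x^\circ$ for which $(x^\circ,A)$ is good with probability at least $1/2$.

It remains to show that (13) survives a perturbation of a good $a$ to $a'$, where $\|a'-a\|_F\le r$. The entropy $h(x^\circ,a)$ changes by at most $Cr\sqrt N$.

For $D$, couple the two outputs through the same gains and noises. The argument for (10), with the posterior of $(g,X)$ under $a$, gives

$$D(x^\circ,a')-D(x^\circ,a)\le E\big[|\xi+\zeta|^2-|\xi|^2\mid x^\circ,a\big],$$

where

$$\zeta=\operatorname{diag}(x^\circ)(a'-a)g-\operatorname{diag}(X')(a'-a)g'.$$

Here $E[|\zeta|^2\mid x^\circ,a]\le Cr^2(1+\|Q(x^\circ,a)\|)\le Cr^2(1+10\eta N)$, with $C$ independent of $\eta$. By Cauchy–Schwarz, $D$ increases by at most $\varepsilon N$ if $\eta$ is small enough in terms of $r$ and $\varepsilon$. ∎

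### D. Transfer to the WSSUS channel

**Lemma 3.a.** *In the Fourier model, with mutual information computed for the realized $A$, the following hold.*

*(i) For i.i.d. inputs, $I(X;Y)/N\to R(P)$ in probability.*

*(ii) For $\varepsilon\in(0,1/2)$ there is a vector $x^\circ$ of type within $\varepsilon$ of $P$ with this property: with probability tending to one, every input law on the permutations of $x^\circ$ has $I(X;Y)\le N(R(P)+O(\varepsilon))$.*

*Proof.* It suffices to argue along any deterministic sequence of path positions for which the supremum in Lemma 3.b tends to zero for every $b$. The rows $a_k$ are then i.i.d.

By the Cramér–Wold device, for fixed $j$ the laws of $(a_kg^1,\dots,a_kg^j)$ under a Fourier row and a Gaussian row approach each other in the bounded Lipschitz metric. This is uniform over vectors $g^i$ whose entries are bounded by a given constant. The second moments agree by Parseval's identity, so the variables $|a_kg^i|^2$ are also uniformly integrable.

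*The functionals.* The density $q_a$ is built from the kernel $p(y\mid H)=\sum_xP(x)\varphi(y-xH)$. Replace this kernel by $(1-\varepsilon)p(y\mid H)+\varepsilon\varphi(y)$, leaving the actual channel unchanged. We obtain a probability density $q_a^\varepsilon\ge(1-\varepsilon)^Nq_a$ and a corresponding functional $D^\varepsilon\le D+2\varepsilon N$.

Let $T(a)$ be any of $h(Y\mid A=a)$, $h(Y\mid X,A=a)$, $h(x^\circ,a)$ and $D^\varepsilon(x^\circ,a)$. Up to a constant in $[0,\varepsilon L]$, each has the form

$$-E\log\int\prod_kp_k(y_k\mid a_kg')\,d\nu(g').$$

Here $\nu$ is the prior of $g$, or for $D^\varepsilon$ its posterior given $U_\lambda$. The kernel $p_k$ is $p$, or $\varphi(y-x_kH)$, or the modified kernel.

Deleting slot $k$ gives $T=T^{(k)}+\psi(a_k)$, where

$$\psi(a_k)=-E\log\big\langle p_k(y_k\mid a_kg')\big\rangle.$$

The bracket averages over the normalized measure formed from $\nu$ and the other slots. Neither this measure nor $T^{(k)}$ depends on $a_k$.

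We have $0\le\psi(a_k)\le C(1+|a_k|^2)$. In the first three cases this is because $\psi$ is a conditional entropy of $y_k$. In the fourth it is because $p_k\ge\varepsilon\varphi$. Deleting all slots in turn gives

$$0\le T(a)\le C(N+\|a\|_F^2),\tag{14}$$

with $C$ independent of $x^\circ$ and of $\lambda\in[0,\varepsilon]$.

*Replacing a row.* The two laws of $\psi(a_k)$ approach each other, uniformly in the other rows. To see this, note that Jensen's inequality gives

$$0\le-\log\langle p_k\rangle\le C\big(1+|y_k|^2+\langle|a_kg'|^2\rangle\big),$$

and the right side is uniformly integrable under both row laws. With an arbitrarily small error in mean, we may therefore truncate $-\log$ near zero and then replace it by a polynomial on $[0,1]$. Each moment of the resulting function of $a_k$ is an average of uniformly bounded, uniformly Lipschitz functions of finitely many projections $a_kg^i$. These moments agree asymptotically under the two laws.

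For fixed real $\theta$, the variables $e^{\theta\psi(a_k)}$ are uniformly integrable for large $N$, with means bounded away from zero. Replacing one row thus multiplies $Ee^{\theta T}$ by $1+o(1)$. Replacing all rows gives

$$E_{\rm Fourier}\,e^{\theta T}\le e^{o(N)}E_{\rm Gauss}\,e^{\theta T}.\tag{15}$$

*Part (i).* The first two functionals are $C\sqrt N$-Lipschitz, so Gaussian concentration gives $E_{\rm Gauss}e^{\pm(T-E_{\rm Gauss}T)}\le C$. Use (15) with $\theta=\pm1$, Markov's inequality and Lemma 1.a.

*Part (ii).* Put $\theta=(1+\log|\mathcal X|)/\varepsilon$, and take $\lambda$ and $x^\circ$ from Lemma 2.a. By (14) and Cauchy–Schwarz, the event on which (13) fails contributes at most $e^{C\theta N-\Gamma N/2}$ to the Gaussian means of $e^{\theta D^\varepsilon(x^\circ,A)}$ and $e^{-\theta h(x^\circ,A)}$. Choose $\Gamma$ so large that this is negligible in both.

By (15) and Markov's inequality, (13) holds in the Fourier model, with $D^\varepsilon$ in place of $D$ and larger $O(\varepsilon)$ terms, except with probability $|\mathcal X|^{-N}e^{-N+o(N)}$. The rows are exchangeable. A union bound therefore gives these inequalities for all permutations of $x^\circ$ simultaneously.

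For any input law on those permutations, $h(U_\lambda\mid Y)\ge L\log\pi e$, and so

$$h(Y)\le h(Z)-L\log\pi e\le\max_xD^\varepsilon(x,A),\qquad h(Y\mid X)\ge\min_xh(x,A).$$

Subtracting proves (ii). ∎

### E. Proof of Theorem 1

We first treat the peak constraint.

*Regular case.* Sampling with and without replacement can be coupled so that on average at most $N^2/M=o(N)$ rows differ. By Result 1, Lemma 3.a therefore holds under Assumption IV.

Let $E_P|x|^2<p$. Replacing an i.i.d. vector by zero when it violates (3) changes the information by $o(N)$. Thus $R(P)$ is achievable.

For the converse, cover the laws on $\mathcal X$ of power at most $p$ by a finite $\varepsilon$-net $\{P_j\}$ of such laws. Every admissible vector can be turned into a permutation of one of the vectors $x_j^\circ$ by changing at most $2\varepsilon N$ entries. By Result 1 this changes $I(X;Y)$ by $O(\sqrt\varepsilon)N$. Revealing $j$ costs $O(1)$. Lemma 3.a(ii) now gives, for all admissible input laws at once,

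$$I(X;Y)\le N\big(\mathcal C(p)+O(\sqrt\varepsilon)\big).$$

*General inputs.* Finitely supported laws of power less than $p$ are $W_2$-dense among the admissible laws. Achievability of $\mathcal C(p)$ follows from Property 3.

For the converse, fix $\beta<1/2$ and let $S=\{k:|x_k|^2>p/\beta\}$, so that $|S|\le\beta N$. Let $X'$ be $X$ with these entries set to zero, and let $Y'$ be its output. Revealing $S$ and bounding the entropy of $Y_S$ by the Gaussian entropy gives

$$I(X;Y)\le I(X';Y')+Nh_2(\beta)+N\beta\log(1+p/\beta),$$

where $h_2$ is the binary entropy. The extra terms, divided by $N$, vanish as $\beta\to0$. Round the bounded entries of $X'$ to a fine finite alphabet without increasing their moduli, and use Result 1.

*General fading.* Approximate $s$ in $W_2$ by a finitely supported symmetric law. Realize that law as an odd step function of a Gaussian variable, smooth the steps, and normalize. This gives a regular $s'$ coupled to $s$, with corresponding gains $g'$, such that

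$$E|\operatorname{diag}(X)A(g-g')|^2\le Np\,E|s-s'|^2.$$

Result 1 controls the change in $\mathcal C_N^{\rm pk}$ uniformly in $N$ and $A$. Property 3 controls the change in $\mathcal C(p)$.

*Quadratic constraint.* For achievability, round $\mathbf p$ down to finitely many levels and mix the corresponding peak-constrained inputs.

For the converse, split $[0,p/\beta]$ into finitely many short intervals, and reveal which one, if any, contains $\mathbf p$. Apply the peak result on each interval. The remaining event has probability at most $\beta$ and contributes at most $\beta\log(1+p/\beta)$ per slot. Continuity of $\mathcal C$ completes the proof. ∎

## VII. Channel estimation

This section does not use Lemmas 1.a–3.a. Until Lemma 3.b we work in the Gaussian model. Let $q$ be the density of $(o_1,\dots,o_n,U_\lambda)$ given $A$, and let $m$ and $\Sigma$ be the corresponding posterior mean and covariance of $g$.

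**Result 2.** *Uniformly in $n\le N$ and in bounded $\lambda$, with $\kappa=\kappa_n(\lambda)$,*

$$\operatorname{Var}\log q(o_1,\dots,o_n,U_\lambda)\le CN,\tag{16}$$

$$E\|\Sigma\|\le\kappa N+1/\delta,\qquad E\big||g-m|^2-\mathcal E_n(\lambda)\big|\le CN(\sqrt\kappa+\delta).\tag{17}$$

*Proof.* We split the variance in (16) into three parts.

- Given $(X,A)$, the observations are $C(1+\|A\|)$-Lipschitz in the underlying Gaussian variables. The gradient of $\log q$ in its continuous arguments is $-2$ times the posterior mean of the noise, so its mean square given $A$ is $O(N)$. Since $E\|A\|^2=O(1)$, Poincaré's inequality contributes $O(N)$.
- Resampling $x_k$ changes $\log q$ by the difference of two identically distributed copies of $\log q(o_k\mid\text{the other observations})$. This conditional density is at most one. Splitting according to whether it exceeds $e^{-|y_k|^2}$ bounds the second moment of its logarithm by $C(1+E|y_k|^4)$. The Efron–Stein inequality contributes $O(N)$.
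- The mean given $A$ is $C\sqrt N$-Lipschitz in $A$, which contributes $O(1)$.

For (17), realize the side observations by the process $tg+\mathsf B_t$, with $\mathsf B$ a standard complex Brownian motion. Let $m_t$ be the posterior mean at time $t$. For $t\in[\lambda,\lambda+\delta]$ we have $E|m_t-m_\lambda|^2\le\kappa N$.

Let $u$ be a top unit eigenvector of $\Sigma$. The increment of the process over $[\lambda,\lambda+\delta]$ estimates $u^\dagger g$ with mean square error $1/\delta$. The law of total variance gives the first bound.

For the second bound, let $\iota(t)$ be the information density between $g$ and $U_t$, conditional on $A,o_1,\dots,o_n$. Girsanov's theorem gives the pointwise form of Duncan's relation [28]:

$$\iota(\lambda+\delta)-\iota(\lambda)=\int_\lambda^{\lambda+\delta}|g-m_t|^2dt+2\operatorname{Re}\int_\lambda^{\lambda+\delta}(g-m_t)^\dagger d\mathsf B_t.$$

Up to squared norms of Gaussian noise vectors, $\iota(t)$ is a difference of two log-densities covered by (16). It therefore has variance $O(N)$. The stochastic integral has variance at most $2\delta L$.

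The time average of $|g-m_t|^2$ thus has standard deviation $O(\sqrt N/\delta)=O(N\delta)$. By Cauchy–Schwarz, it differs from $|g-m_\lambda|^2$ by at most $CN\sqrt\kappa$ in mean. ∎

**Lemma 1.b.** *Equation (12) holds along every sequence with $n<N$, $\lambda$ bounded and $\kappa_n(\lambda)\to0$.*

*Proof.* Pass to a subsequence on which $\mathcal E_n(\lambda)/L\to v$. Let $g^1,g^2$ be independent posterior samples. By (17) and $|g|^2/L\to1$, the Gram matrix of $(m,g^1-m,g^2-m)/\sqrt L$ tends in probability to $\operatorname{diag}(1-v,v,v)$.

The row $a_{n+1}$ is Gaussian and independent of these vectors. Hence the posterior characteristic function of $a_{n+1}(g-m)$ has mean tending to that of $\mathcal{CN}(0,v)$ and variance tending to zero. Also, $a_{n+1}m$ tends in law to $\hat h\sim\mathcal{CN}(0,1-v)$.

The posterior law $\pi$ of $a_{n+1}g$ therefore converges in distribution to $\mathcal{CN}(\hat h,v)$. Fourth moments are bounded, so this holds in the $W_2$ topology.

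The increment $f_{n+1}(\lambda)-f_n(\lambda)$ equals $E\,\mathcal I(\pi)$, where $\mathcal I(\pi)$ is the information between a fading value of law $\pi$ and one observation. By Result 1, $\mathcal I$ is $W_2$-continuous. It is at most a constant times the second moment of $\pi$, and so is uniformly integrable. The limit is $E\,\mathcal I(\mathcal{CN}(\hat h,v))=J(v)$. ∎

The next lemma is the heart of the converse. It says that a typical codeword and matrix do not pull the blind channel estimate toward any fixed direction.

**Lemma 2.b.** *Fix $\varepsilon,\eta>0$. For all large $N$ there is $\lambda\in[0,\varepsilon]$ with $E\|Q(X,A)\|\le\eta N$.*

*Proof.* It suffices to prove the bound $O(\eta)N$ for $\eta<1/3$.

*Stability under added noise.* Let $\tilde Z=(\tilde Y,\tilde U)=Z+\sqrt\tau\,W''$, with $W''$ independent standard complex Gaussian noise. Let $\mathcal E(\lambda)$ and $\tilde{\mathcal E}(\lambda)$ be the MMSEs of $g$ given $(A,Y,U_\lambda)$ and $(A,\tilde Y,U_\lambda)$. The MMSE given $(A,\tilde Z)$ is then $\tilde{\mathcal E}(\lambda/(1+\tau))$, and

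$$\begin{aligned}\int_0^\varepsilon\Big[\tilde{\mathcal E}\big(\tfrac\lambda{1+\tau}\big)-\mathcal E(\lambda)\Big]d\lambda&\le\tau\varepsilon L+I(g;U_\varepsilon\mid\tilde Y,A)-I(g;U_\varepsilon\mid Y,A)\\&\le\tau\varepsilon L+I(g,X;Y\mid\tilde Y,A)\le\tau(\varepsilon L+N).\end{aligned}$$

The last step uses $I(g,X;Y\mid\tilde Y,A)=h(Y\mid A)-h(\tilde Y\mid A)+N\log(1+\tau)$.

The integrand is nonnegative. Fix $\tau$ small. By Markov's inequality and (11), we can choose $\lambda\in[0,\varepsilon]$ so that the integrand is at most $\eta N/2$ and $\kappa\to0$ for both $Z$ and $\tilde Z$. Result 2 applies to $\tilde Z$ after rescaling.

Let $m(Z)$ and $\tilde m(\tilde Z)$ be the posterior means. Then

$$|m-\tilde m|^2=|g-\tilde m|^2-|g-m|^2-2\operatorname{Re}(g-m)^\dagger(m-\tilde m).$$

The first two terms concentrate by (17). Given $(A,Z,\tilde Z)$, the last has second moment at most $4\|\Sigma\||m-\tilde m|^2\le CN\|\Sigma\|$, so it is $o(N)$ in probability. Hence there is a sequence $\epsilon_N\to0$ with

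$$\Pr(|m-\tilde m|^2>\eta N)\le\epsilon_N^2.$$

*Continuity on a typical set.* For $A=a$, define

$$\mathcal G_a=\big\{z:\ \Pr\big(|m(z)-\tilde m(z+\sqrt\tau W'')|^2>\eta N\big)\le\epsilon_N\big\}.$$

Then $\Pr(Z\notin\mathcal G_A)\le\epsilon_N$. Since the gains are symmetric, $m$ and $\tilde m$ are odd, and $\mathcal G_a=-\mathcal G_a$.

Fix $\rho$. If $|z-z'|\le\rho$, the total variation distance between $\mathcal{CN}(z,\tau I)$ and $\mathcal{CN}(z',\tau I)$ is bounded away from one, whatever the dimension. If also $z,z'\in\mathcal G_a$ and $N$ is large, some value of $\tilde m$ is therefore within $\sqrt{\eta N}$ of both $m(z)$ and $m(z')$. Thus

$$z,z'\in\mathcal G_a,\ |z-z'|\le\rho\quad\Longrightarrow\quad|m(z)-m(z')|\le2\sqrt{\eta N}.\tag{18}$$

*No preferred direction.* With probability tending to one, $(X,A)=(x,a)$ satisfies $\|a\|\le C$ and $\Pr(Z\notin\mathcal G_a\mid x,a)\le\eta$. Condition on such a pair. Then $Z$ is a symmetric, $C$-Lipschitz image of a standard Gaussian vector.

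Take any unit vector $u$, which may depend on $(x,a)$. By symmetry, the set $\{z\in\mathcal G_a:\operatorname{Re}u^\dagger m(z)\le0\}$ has probability at least $1/3$. By isoperimetry, $Z$ lies within a constant distance $\rho(\eta)$ of this set with probability at least $1-\eta$. Now (18) gives

$$\Pr\big(\operatorname{Re}u^\dagger m>2\sqrt{\eta N}\mid x,a\big)\le2\eta.$$

Apply this to $\pm u$ and $\pm iu$, and use $|m|^2\le CN$. We obtain $\|E[mm^\dagger\mid x,a]\|=O(\eta)N$.

Finally, $Q=E[mm^\dagger+\Sigma\mid X,A]$ and $E\|\Sigma\|=o(N)$. The excluded pairs contribute $o(N)$, because the gains are bounded. ∎

We now return to the physical channel. Let $a(u)=(\chi(u,\omega_l))_l/\sqrt L$, and let $\operatorname{Av}$ denote the average over $u\in\mathbb G$.

**Lemma 3.b.** *For every $b<\infty$, in probability over the path positions,*

$$\sup_{\max_l|g_l|\le b}\Big|\operatorname{Av}e^{i\operatorname{Re}a(u)g}-e^{-|g|^2/(4L)}\Big|\to0.$$

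*Proof.* Let $c_l(u)=\operatorname{Re}(\chi(u,\omega_l)g_l)/\sqrt L$. For $I\subset\{1,\dots,L\}$ put $S_I=\sum_{l\in I}c_l$, and let $S$ be the full sum. By Parseval's identity, $\operatorname{Av}S_I^2\le b^2$. We first show that

$$\sup_{g,\ I,\ 0\le\theta\le1}\big|\operatorname{Av}\,S_I\,e^{2i\theta S_{I^c}}\big|\to0\quad\text{in probability.}\tag{19}$$

Fix $g,I,\theta$ and condition on the paths outside $I$. The squared moduli of the Fourier coefficients of $e^{2i\theta S_{I^c}}$ sum to one. Call $\omega$ *heavy* if the coefficient at $\omega$ or at $-\omega$ exceeds $\varepsilon/\sqrt L$ in modulus. There are at most $2L/\varepsilon^2$ heavy points.

For large $N$, the probability that more than $\varepsilon^2L$ of the paths in $I$ are heavy is at most

$$2^L\left(\frac{2L}{\varepsilon^2(|\Omega|-L)}\right)^{\varepsilon^2L}.$$

This is eventually smaller than $e^{-\Gamma L}$ for every $\Gamma$. Outside this event, the light paths contribute at most $b\varepsilon$ to the average in (19). So do the heavy paths, by Cauchy–Schwarz.

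Take a union bound over $I$ and over $\varepsilon$-nets for $\theta$ and for the entries of $g$. There are $e^{O(L)}$ choices. By Parseval's identity, the average is Lipschitz in $\theta$ and in $g$ for the maximum norm, with constants depending only on $b$. This proves (19).

Now average over a uniformly random $I$. Then $2S_I=S+\xi$ and $2S_{I^c}=S-\xi$, where $\xi=\sum_l\pm c_l$ has independent signs. Let $\beta(u)=\sum_lc_l(u)^2$. Expanding $\prod_l\cos\theta c_l$ and its derivative gives

$$Ee^{-i\theta\xi}=e^{-\theta^2\beta(u)/2}+O(1/L),\qquad E\,\xi e^{-i\theta\xi}=-i\theta\beta(u)e^{-\theta^2\beta(u)/2}+O(1/L).$$

With $\bar\beta=|g|^2/(2L)$, we have

$$\beta(u)-\bar\beta=\frac1{2L}\operatorname{Re}\sum_l\chi(u,2\omega_l)g_l^2.$$

Doubling is at most four-to-one on $\mathbb G$, so this difference has mean square at most $b^4/L$.

Thus (19) yields $\operatorname{Av}(S-i\theta\bar\beta)e^{i\theta S}\to0$ uniformly. In terms of $\phi(\theta)=\operatorname{Av}e^{i\theta S}$, this reads $\phi'=-\theta\bar\beta\phi+o(1)$. Since $\phi(0)=1$, we get $\phi(1)=e^{-\bar\beta/2}+o(1)$. ∎

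## VIII. Conclusions

We have found the large-system noncoherent capacity of an OFDM-WSSUS channel with sparse scattering and distributed allocation. The results show that:

- The capacity has a single-letter formula at every SNR and spread, and the scattering enters only through the learning cost.
- Independent symbols with time sharing are optimal. Knowledge of the path positions gives the transmitter no gain in rate.
- For amplitude-limited signaling over equal Rayleigh paths with $\Delta(2+p)\le1$, the classical upper bound is attained exactly when $p/(1+p)\le\sqrt\Delta$.
- For Rayleigh fading and small spread, the loss relative to the coherent capacity is linear in the spread, with the coefficient in (8).

The formula is not claimed for dense scattering, for a user that occupies the whole grid, or for gains that are correlated between frames as in [1]. In those cases the placement of power in time and frequency can affect how many gains must be learned, and the exact capacity is not determined here.

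## Appendix A: Proof of Theorem 2

*Upper bound.* Let $\theta=E|x|^2/p\le1$. Taking $v=1$ gives $\Phi[F_P]\le\log(\pi e(1+\theta p))$. By concavity, $E\log(1+v|x|^2)\ge\theta\log(1+pv)$. Since $\Psi\ge\theta\Psi$,

$$R(P)\le\log(1+\theta p)-\theta\Lambda(p).$$

Using $\log(1+t)\le t/\sqrt{1+t}$ and $\Delta(2+p)\le1$, we have

$$\Lambda(p)\le V(p)=\Delta\log(1+p/\Delta)\le\frac p{\sqrt{1+p/\Delta}}\le\frac p{1+p}.$$

The bound on $R(P)$ is therefore maximized only at $\theta=1$.

The supremum in (6) is attained, by compactness and Property 3. In view of Property 4, equality holds in the theorem if and only if $\Phi[F_P]=F_P(1)$ for $P$ uniform on the circle of radius $\sqrt p$. Fix this $P$, and put $c=p/(1+p)$.

Take two jointly proper standard complex Gaussian variables whose correlation has squared modulus $r<1$. By the Hille–Hardy formula, their squared moduli have density

$$\ell_r(t,t')=\sum_{j\ge0}r^j\mathcal L_j(t)\mathcal L_j(t')$$

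relative to the product of the marginals. Here $\mathcal L_j$ are the orthonormal Laguerre polynomials.

*The case $c^2>\Delta$.* The quantity $F_P(1)-F_P(v)=I(y;\hat h)$ is the mean of $\ell_r\log\ell_r-\ell_r+1$ under the product law, with $r=c(1-v)$. By Fatou's lemma it is at least $(\frac12-o(1))c^2(1-v)^2$ as $v\to1$. Since $\Psi(v)=(\frac12+o(1))\Delta(1-v)^2$, we get $\Phi[F_P]<F_P(1)$.

*The case $c^2\le\Delta$.* Use the Gaussian model with $L=\lceil\Delta N\rceil+2$. Lemma 1.a, extended by the approximations of Subsection VI-E, gives $h(Y\mid A)/N\to\Phi[F_P]$. By Result 1 we may take $g$ uniform on the sphere of radius $\sqrt L$. Then $Y$ has i.i.d. $\mathcal{CN}(0,1+p)$ entries, so $h(Y)=NF_P(1)$.

For an independent copy $g'$, the variable $\varrho=|g^\dagger g'|^2/L^2$ has density $(L-1)(1-\varrho)^{L-2}$. Jensen's inequality and orthonormality give

$$I(Y;A)\le\log E\int\frac{p(y\mid A)^2}{p(y)}dy=\log E\Big(\sum_jc^{2j}\varrho^j\Big)^N=\log E(1-c^2\varrho)^{-N}.$$

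Since $1-c^2\varrho\ge(1-\varrho)^{c^2}$ and $c^2N\le L-2$, the right side is at most $\log L$. Hence $\Phi[F_P]=F_P(1)$. ∎

## Appendix B: Proof of Theorem 3

Write $R(P)=I_{\rm coh}(P)+\Phi[J_P]-\Phi[k_P]$, where

$$I_{\rm coh}(P)=F_P(0)-\log\pi e,\qquad J_P=F_P-F_P(0),\qquad k_P(v)=E\log(1+v|x|^2).$$

We use three observations, valid for fixed $j,j'>0$ as $\Delta\to0$.

- If $f(v)\le jv$ on $[0,1]$, then $\Phi[f]\le V(j)$.
- If $f$ is nondecreasing and $f(v)\ge jv$ on a fixed interval $[0,v_0]$, then $\Phi[f]\ge\min\{V(j),jv_0\}$. This equals $V(j)$ for small $\Delta$.
- By dominated convergence, $V(j)-V(j')=\Delta\log(j/j')+o(\Delta)$.

For the channel $y=zx+w$, define the Fisher information

$$\mathcal J(P)=E|\partial_z\log p(y\mid z)|^2=E\big|E[x\bar w\mid y,z]\big|^2.$$

For $P_0=\mathcal{CN}(0,p)$, direct calculation gives $\mathcal J_0=E[p^2|z|^2/(1+p|z|^2)^2]$. We must show that $\mathcal C(p)=I_{\rm coh}(P_0)+\Delta\log(\mathcal J_0/p)+o(\Delta)$.

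*Lower bound.* Write $J_{P_0}(v)$ as the mean divergence of $p(\cdot\mid\hat h+\tilde h)$ from its average over $\tilde h$. A second-order expansion of the nonnegative integrand and Fatou's lemma give $\liminf_{v\to0}J_{P_0}(v)/v\ge\mathcal J_0$. Also $k_{P_0}(v)\le pv$. Hence, for small $\Delta$,

$$\mathcal C(p)\ge I_{\rm coh}(P_0)+V(\mathcal J_0-\varepsilon)-V(p).$$

*Upper bound.* Choose $P_\Delta$ with $R(P_\Delta)\ge\mathcal C(p)-\Delta^2$. Property 1 gives $R\le I_{\rm coh}$, so the lower bound forces $I_{\rm coh}(P_\Delta)\to I_{\rm coh}(P_0)$.

The difference $I_{\rm coh}(P_0)-I_{\rm coh}(P_\Delta)$ dominates the mean divergence of the law of $y$ given $z$ from $\mathcal{CN}(0,1+p|z|^2)$. Dividing out the characteristic function of the noise shows that $P_\Delta\to P_0$ weakly. The powers are at most $p$, so they converge to $p$.

By concavity of $k_{P_\Delta}$ and weak convergence, there is $v_0>0$ such that $k_{P_\Delta}(v)\ge(p-\varepsilon)v$ on $[0,v_0]$ for all small $\Delta$. The log-Sobolev inequality, applied to $\tilde h\mapsto p(y\mid\hat h+\tilde h)$ and integrated over $y$ and $\hat h$, gives $J_P(v)\le v\,\mathcal J(P)$ for every $P$.

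It remains to check that $\mathcal J(P_\Delta)\to\mathcal J_0$. With $w=y-zx$, the integrand of $\mathcal J(P_\Delta)$ satisfies

$$\frac{|\int x\bar w\,\varphi(w)\,dP_\Delta|^2}{\int\varphi(w)\,dP_\Delta}\le\int|xw|^2\varphi(w)\,dP_\Delta.$$

Both sides converge pointwise for $z\ne0$. The integral of the right side is the power of $P_\Delta$, which converges to that of $P_0$. Generalized dominated convergence proves the claim.

Therefore $\mathcal C(p)\le I_{\rm coh}(P_0)+V(\mathcal J_0+\varepsilon)-V(p-\varepsilon)+\Delta^2$ for small $\Delta$. Letting $\varepsilon\to0$ in the two bounds gives (8). ∎
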